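\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

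\title{Subgroups of odd order in the real space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the finite groups of odd order acting birationally on the real projective $3$-space, or on any real rationally connected threefold. They are the subgroups of odd order in $\SO_2(\RR)^3\rtimes\GL_3(\ZZ)$. The analogous statement fails in every dimension $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a field $\kk$, let $\Cr_n(\kk)=\Bir(\PP^n_\kk)$ be the {\it Cremona group} of rank $n$. Finite subgroups of $\Cr_2(\CC)$ are described in the work of I.~Dolgachev and V.~Iskovskikh \cite{di}. Over the reals, E.~Yasinsky \cite{yas16} proved that a subgroup of odd order in $\Cr_2(\RR)$ can be regularized on a del Pezzo surface, and listed the groups that arise (see \cite{yas22} for groups of even order). Each of them is either abelian with at most two generators, or a split extension of a group of order $3$ by such a group, acting on a sextic del Pezzo surface. As abstract groups, they are the subgroups of odd order in $\SO_2(\RR)^2\rtimes\GL_2(\ZZ)$. Note that $\SO_2(\RR)^n\rtimes\GL_n(\ZZ)$ lies in $\Cr_n(\RR)$ for every $n$, since it acts on the $\RR$-rational torus $\SO_2^n$.

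In dimension three, classification results are available for special classes of groups. Yu.~Prokhorov \cite{pro12} found the non-abelian simple groups acting on complex rationally connected threefolds, and K.~Loginov \cite{log26} classified the abelian ones. For $p\geq5$, a $p$-group acting on such a threefold is abelian with at most three generators. This is due to Prokhorov and C.~Shramov \cite{ps18} for large $p$ and to J.~Xu \cite{xu} in general. The number of generators of a $3$-group was bounded by A.~Kuznetsova \cite{kuz} and Loginov \cite{log21}. Over $\RR$, I.~Cheltsov, A.~Pinardin and Prokhorov \cite{cpp} showed that $\mathfrak A_5$ and $\mathfrak A_6$ are the only finite non-abelian simple subgroups of $\Cr_3(\RR)$.

In this paper we extend Yasinsky's list of groups to dimension three. We assume neither rationality nor the existence of real points.

\begin{thm}\label{main}
For a finite group $G$ of odd order the following are equivalent:
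\begin{enumerate}
\item $G$ embeds into $\Cr_3(\RR)$;
\item $G$ embeds into $\Bir(X)$ for some geometrically rationally connected real threefold $X$;
\item $G$ embeds into $\SO_2(\RR)^3\rtimes\GL_3(\ZZ)$;
\item $G$ embeds into $\GL_3(\CC)$ or into $\PGL_3(\CC)\times\CC^*$.
\end{enumerate}
In particular, such a group has a normal abelian subgroup of index $1$ or $3$ with at most three generators.
\end{thm}

The next theorem determines all dimensions in which this description is valid.

\begin{thm}\label{dimension}
Let $n\geq1$. Every finite subgroup of odd order in $\Cr_n(\RR)$ is isomorphic to a subgroup of $\SO_2(\RR)^n\rtimes\GL_n(\ZZ)$ if and only if $n\leq3$.
\end{thm}

We do not classify conjugacy classes. In the plane, subgroups of odd order form countably many classes by \cite{yas16}. In space, even cyclic groups have moduli.

\begin{thm}\label{moduli}
For every odd $m\geq3$, the cyclic subgroups of order $m$ in $\Cr_3(\RR)$ form continuum many conjugacy classes.
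\end{thm}

\begin{rem}
The implication (2)$\Rightarrow$(4) holds over every formally real field, because a finitely generated formally real field embeds into $\RR$. It fails over $\CC$. Indeed, $(\ZZ/3\ZZ)^4$ acts on the product of $\PP^1$ and the Fermat cubic surface, and the non-abelian group of order $55$ acts on the Klein cubic threefold.
\end{rem}

Several of our tools come from earlier work. The use of Euler characteristics modulo $p$ follows O.~Haution \cite{hau} and J.~Koll\'ar and Z.~Zhuang \cite{kz}. The study of invariant anticanonical systems follows V.~Alexeev \cite{ale} and Prokhorov \cite{pro12}, and actions on dual complexes were used in this context by Loginov \cite{log21}. The invariant behind Theorem \ref{moduli} is a real variant of one introduced by A.~Kresch, S.~Tanimoto and Yu.~Tschinkel \cite{ktt}; see also \cite{bw}.

Section \ref{sec:prelim} collects facts on groups, surfaces and terminal singularities. In Section \ref{sec:3groups} we prove Theorem \ref{main} for $3$-groups and for groups preserving a fibration. In Section \ref{sec:min} we take a counterexample of minimal order and let it act on a Fano threefold. Sections \ref{sec:nonempty} and \ref{sec:empty} rule out this threefold. Theorems \ref{dimension} and \ref{moduli} are proved in Section \ref{sec:examples}.

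\section{Preliminaries}\label{sec:prelim}

We write $\mu_n$ for a cyclic group of order $n$, and $\Gamma=\Gal(\CC/\RR)=\langle\sigma\rangle$. The {\it rank} of a finite abelian group is its minimal number of generators. Varieties are geometrically irreducible, and rational connectedness is understood geometrically. Points, subvarieties and linear systems on a real variety $X$ are those of $X_\CC$, and we call them {\it real} if they are $\sigma$-invariant.

The function field of a real variety contains no nontrivial roots of unity of odd order. Looking at the normal line at the generic point, we get the following fact.
\begin{itemize}
\item[$(\star)$] A nontrivial automorphism of odd order of a normal real variety cannot fix a real prime divisor pointwise.
\end{itemize}

\subsection{Groups of odd order}

Irreducible complex representations of a group of odd order have odd degree, and only the trivial one is self-dual. Thus the nontrivial constituents of a representation with real character come in conjugate pairs. A subgroup of odd order in $\PGL_n(\CC)$ is the image of a subgroup of odd order in $\SL_n(\CC)$, and for $n=2$ it is cyclic. Since $\SO_3(\CC)\cong\PGL_2(\CC)$, a group of odd order has no semi-invariant quadratic form on an irreducible representation of degree $3$.

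\begin{mydef}
A finite group of odd order is called {\it toric} if it embeds into $(\CC^*)^3\rtimes\GL_3(\ZZ)$.
\end{mydef}

\begin{lem}\label{toric}
Each of the conditions (3) and (4) of Theorem \ref{main} is equivalent to $G$ being toric. A toric group has a normal abelian subgroup of rank at most $3$ and index at most $3$. Subgroups and quotients of a toric group are toric, and so is its product with a cyclic group of coprime odd order.
\end{lem}
\begin{proof}
Dividing by the torsion-free group $\RR_{>0}^3$ gives the equivalence with (3). A nontrivial subgroup of odd order in $\GL_3(\ZZ)$ has order $3$. It either permutes a basis or is conjugate into $\GL_2(\ZZ)\times1$. Hence $G$ is toric if and only if it embeds into the monomial group $D=(\CC^*)^3\rtimes\mu_3\subset\GL_3(\CC)$ or into $(D/\CC^*)\times\CC^*$. Every subgroup of odd order in $\GL_3(\CC)$ is conjugate into $D$, because primitive subgroups of $\PGL_3(\CC)$ have even order. This gives the equivalence with (4). Both groups in (4) contain a central $\CC^*$, whence the claim about products.

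Let $G\subset T\rtimes\mu_3$, where $T$ is a $3$-dimensional torus. Then $G\cap T$ is the required abelian subgroup. Let $N$ be normal in $G$. If $G\subset T$ or $N\not\subset T$, then $G/N$ is a quotient of $G\cap T$. Otherwise $N$ is $\mu_3$-invariant and $G/N\subset(T/N)\rtimes\mu_3$.
\end{proof}

So only the implication (2)$\Rightarrow$(3) of Theorem \ref{main} remains to be proved.

\begin{lem}\label{semilinear}
Let a group $G$ of odd order act over $\RR$ on the function field $K$ of a real variety, and semilinearly on a finite-dimensional $K$-vector space $U$. Let $B\subset G$ be a normal subgroup acting trivially on $K$ and faithfully on $U$. If $\dim U/U^B\leq5$, then $B$ is central of rank at most $2$.
\end{lem}
\begin{proof}
The character of $B$ on $U$ takes values in $K\cap\CC=\RR$. Hence it is invariant under conjugation by $G$, and its nontrivial constituents form at most two pairs $\{\chi,\chi^{-1}\}$ of linear characters. So $B$ is abelian of rank at most $2$. The group $G$ permutes these characters compatibly with inversion. It therefore acts on them through a $2$-group, that is, trivially.
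\end{proof}

\subsection{Surfaces}

The real part of the first assertion below is essentially contained in \cite{yas16}. We need it without assumptions on real points.

\begin{lem}\label{surfaces}
\begin{enumerate}
\item Let a group $H$ of odd order act faithfully on a complex rational surface $S$. Then $H$ embeds into $\PGL_3(\CC)$ or is a $3$-group. If $S$ and the action are defined over $\RR$, then $H$ embeds into $\PGL_3(\CC)$.
\item Let a group $G$ of odd order act faithfully on a normal complex projective threefold and preserve a rational surface $S$ in it. Let $H$ be the image of $G$ in $\Aut(S)$. Then $G$ embeds into $\GL_3(\CC)$ or into $H\times\CC^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $S$ is an equivariant conic bundle or a del Pezzo surface of degree $d$ over the ground field. In the first case, and for $d=1,7,8$, the group $H$ fixes a complex point. Then $H\subset\GL_2(\CC)\subset\PGL_3(\CC)$. For $d=9,6,2$ it acts faithfully on $\PP^2_\CC$: contract an invariant triple of lines if $d=6$, and use the anticanonical map if $d=2$. For $d=4,5$ it embeds into $\mathfrak S_5$, so it is cyclic. For $d=3$ it is a $3$-group or $\mu_5$, by the list of automorphism groups of cubic surfaces in \cite{di}. If the cubic is real, then $H\subset\GL_4(\RR)$ is abelian of rank at most $2$.

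(2) After an equivariant resolution, $S$ is smooth and the kernel $N$ of $G\to H$ acts faithfully on its normal line bundle $L$. Under an equivariant blow-down, $L$ induces a $G$-line bundle with the same property. So we may assume that $S$ is $H$-minimal. If $H$ fixes a point $x$, then $G$ acts faithfully on $T_xS\oplus L_x$.

Otherwise $S=\PP^2$, or $S$ is a del Pezzo surface with $\Pic(S)^H=\ZZ K_S$. Twisting $L$ by a power of $\omega_S$ and dualizing if necessary, we may assume that $L=\OO_{\PP^2}(1)$ or $L=\OO_S$. In the former case $G$ acts faithfully on $H^0(L)$. In the latter case the linearization is a character of $G$ which is faithful on $N$.
\end{proof}

A group of odd order acting faithfully on a real K3 surface preserves the $2$-form, which spans a real line. By Mukai's classification \cite{muk}, it is one of the groups
\begin{equation}\label{k3}
1,\quad\mu_3,\quad\mu_5,\quad\mu_7,\quad\mu_3^2,\quad\mu_7\rtimes\mu_3.
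\end{equation}
All of them embed into $\PGL_3(\CC)$.

\subsection{Terminal threefolds}

We refer to \cite{reid} for the following facts. A terminal threefold point $x\in X$ of index $r$ is the quotient of its index one cover $x^\sharp\in X^\sharp$ by $\mu_r$. The cover is smooth or an isolated cDV hypersurface singularity. For $r>1$ the weights of $\mu_r$ on its cotangent space are $(a,-a,1)$ or $(a,-a,1,0)$ with $a$ prime to $r$, or else $(1,1,3,2)$ with $r=4$. Moreover, for $r>1$ there is a divisor with centre $x$ and discrepancy $1/r$ \cite{kaw93}. Every $\QQ$-Cartier Weil divisor is linearly equivalent near $x$ to a multiple of $K_X$ \cite{kaw88}.

\begin{lem}\label{points}
Let a group $G$ of odd order act faithfully on a terminal threefold $X$ and fix a point $x$ of index $r$. Then $G$ is toric. If $X$, the action and $x$ are real, and $r>1$, then $G$ is cyclic.
\end{lem}
\begin{proof}
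The lifts of the elements of $G$ to $X^\sharp$ form a central extension of $G$ by $\mu_r$. Splitting off its Sylow $2$-subgroup, we get a group $G^\sharp$ of odd order which maps onto $G$. By Lemma \ref{toric}, it suffices to embed $G^\sharp$ into $\GL_3(\CC)$. This is clear if $X^\sharp$ is smooth. Otherwise $X^\sharp=\{f=0\}\subset\CC^4$, the action is linear, and $f$ is an irreducible semi-invariant of multiplicity $2$.

Suppose that $G^\sharp$ is abelian of rank $4$. Then it contains the diagonal group $\mu_p^4$ for an odd prime $p$, and the exponent vectors of all monomials of $f$ are congruent modulo $p$. One of these monomials is quadratic, so $f$ is divisible by a coordinate. This is absurd.

Suppose that $G^\sharp$ is non-abelian. Then $\CC^4$ is the sum of an irreducible representation with coordinates $x_1,x_2,x_3$ and a character with coordinate $x_4$. The quadratic part of $f$ must be a multiple of $x_4^2$. As $x_4$ does not divide $f$, an element fixing $x_1,x_2,x_3$ fixes $x_4^2$, and hence is trivial. So $G^\sharp$ acts faithfully on the first summand.

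In the real case, $\OO(rK_X)$ has a real $G$-invariant generator near $x$. Thus $X^\sharp$ is defined over $\RR$, and its cotangent space is a faithful real representation of $G$ graded by $\ZZ/r\ZZ$. By the list of weights, at most one graded piece has dimension greater than $1$, and this dimension is at most $3$. Hence $G\subset\GL_3(\RR)$, so $G$ is cyclic.
\end{proof}

A finite group $G$ of birational automorphisms of a rationally connected threefold over $\kk=\RR$ or $\CC$ can be regularized on a terminal $G$-Mori fibre space $X\to Z$ over $\kk$ \cite{pro21}. If $Z$ is a point, we call $X$ a {\it $G\QQ$-Fano threefold} over $\kk$. In this case $-K_X$ is ample, and every Weil divisor class invariant under $G$ (under $G\times\Gamma$ if $\kk=\RR$) is $\QQ$-linearly equivalent to a multiple of $K_X$.

To a terminal Fano threefold $X$ one attaches a basket of quotient singularities $\frac1r(1,-1,b)$. Each non-Gorenstein point contributes at least one of them. By \cite{reid} and Kawamata--Viehweg vanishing,
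\begin{gather}
-K_X\cdot c_2(X)=24-\sum\Big(r-\frac1r\Big),\label{c2}\\
h^0(-K_X)=\frac12(-K_X)^3+3-\sum\frac{b(r-b)}{2r}.\label{rr}
\end{gather}
If $X$ is Gorenstein, it deforms to a smooth Fano threefold with the same Picard lattice, intersection form and canonical class \cite{nam,jr}.

Finally, a $p$-group acting on a complex projective variety $Y$ has a fixed point if $\dim Y<p-1$ and $p\nmid\chi(\OO_Y)$ \cite{hau}. As observed in \cite{xu}, it follows that for $p\geq5$ a $p$-group acting faithfully on a rationally connected threefold is abelian of rank at most $3$.

\section{The case of $3$-groups and the fibration case}\label{sec:3groups}

In this section congruences are modulo $3$, and sheaves are coherent.

\begin{lem}\label{devissage}
Let a $3$-group $P$ act on a complex projective scheme. Let $Z$ be minimal among the closed invariant subsets that support an equivariant sheaf with $\chi\not\equiv0$. Then $Z$ is irreducible of even dimension, and $\chi(\OO_{\widetilde Z})\not\equiv0$ for a resolution $\widetilde Z$ of $Z$.
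\end{lem}
\begin{proof}
Filtering by powers of the ideal of $Z$, we find an equivariant sheaf $\FF$ on the reduced scheme $Z$ with $\chi(\FF)\not\equiv0$. Choose $\widetilde Z$ equivariantly. By minimality and the Leray spectral sequence, equivariant sheaves supported on proper closed subsets of $Z$ or $\widetilde Z$ have $\chi\equiv0$. Two equivariant sheaves that agree on a dense invariant open set differ by such sheaves in the Grothendieck group. So we may pull $\FF$ back to $\widetilde Z$. By minimality, $P$ permutes the components of $\widetilde Z$ transitively. Their number divides $\chi(\FF)$, so it is $1$.

Let $N$ be the kernel of the action on $\widetilde Z$. The group $P$ permutes the $N$-isotypic summands of $\FF$, and nontrivial orbits contribute multiples of $3$ to $\chi(\FF)$. So we may assume that $\FF$ is isotypic. Since $\chi(\FF)\not\equiv0$, some cohomology group of $\FF$ contains a linear character $\lambda$ of $P$. Then $N$ acts trivially on $\FF\otimes\lambda^{-1}$.

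By Hilbert's Theorem 90, a $P/N$-equivariant sheaf of rank $m$ on $\widetilde Z$ agrees with $\OO^{\oplus m}$ on a dense invariant open set. Hence it has $\chi\equiv m\chi(\OO_{\widetilde Z})$. Applied to $\FF\otimes\lambda^{-1}$, this gives $\chi(\OO_{\widetilde Z})\not\equiv0$. Applied to $\omega_{\widetilde Z}$, it gives $(-1)^{\dim Z}\equiv1$.
\end{proof}

\begin{lem}\label{chi}
Let a $3$-group $P$ act faithfully on a smooth complex projective surface $S$ with $\chi(\OO_S)\not\equiv0$. Then $P$ embeds into $\GL_3(\CC)$.
\end{lem}
\begin{proof}
For a central subgroup $A\subset P$ put $Y=S/A$. The direct image of $\OO_S$ on $Y$ is a sum of $P$-equivariant sheaves $\FF_\theta$ of rank $1$, indexed by the characters $\theta$ of $A$.

First suppose that some central $A\cong\mu_3$ is not contained in $[P,P]$. Then each $\theta$ extends to a character of $P$, so each $\FF_\theta$ becomes $P/A$-equivariant after a twist. If $P$ had no fixed point on $Y$, then equivariant sheaves with support of dimension at most $1$ would have $\chi\equiv0$ by Lemma \ref{devissage}. This would give $\chi(\OO_S)\equiv3\chi(\OO_Y)\equiv0$. So there is a fixed point on $Y$, and $P=A\cdot P_x$ for some $x\in S$. Since $P_x\subset\GL_2(\CC)$, the group $P$ is abelian of rank at most $3$.

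Now let $A$ be the $3$-torsion of the centre, and suppose that $1\ne A\subset[P,P]$. A representation of $P$ on which $A$ acts by $\theta\neq1$ has degree divisible by $3$. Thus $\chi(\FF_\theta)\equiv0$ for $\theta\ne1$, and $\chi(\OO_Y)\not\equiv0$. On an equivariant resolution $\widetilde Y$, the reflexive pull-back of $\FF_\theta$ is a $P$-line bundle $L_\theta$ on which $A$ acts by $\theta$. Also $\chi(\OO_{\widetilde Y})=\chi(\OO_Y)$.

Suppose that $A$ has two independent characters $\theta,\theta'$. The function $\chi(L_\theta^a\otimes L_{\theta'}^b)$ is a polynomial of degree at most $2$ in $a,b$ with coefficients in $\frac12\ZZ$. So its sum over $\{0,1,2\}^2$ is divisible by $3$. But exactly one summand is prime to $3$. Hence $A\cong\mu_3$.

For $\theta\neq1$, the function $f(a)=\chi(L_\theta^a)$ satisfies
\[
3f(0)=f(-1)+3f(1)-f(2).
\]
So one of $f(-1),f(1),f(2)$ is not divisible by $9$. Therefore $P$ has an irreducible representation of degree $3$ that is nontrivial on $A$. It is faithful, since every nontrivial normal subgroup contains $A$.
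\end{proof}

\begin{lem}\label{nodivisor}
Let $G$ have odd order, and let $X$ be a real $G\QQ$-Fano threefold. Then the fixed locus of a nontrivial normal subgroup of $G$ has dimension at most $1$.
\end{lem}
\begin{proof}
The union $D$ of the fixed divisors is $G\times\Gamma$-invariant, hence ample if nonempty. A general hyperplane section of $X$ avoids the singular points, so it meets $D$ in a smooth connected curve. Thus $D$ is a real prime divisor, contrary to $(\star)$.
\end{proof}

\begin{prop}\label{3groups}
A $3$-group $P$ acting faithfully on a real rationally connected threefold is toric.
\end{prop}
\begin{proof}
Let $X\to Z$ be a real $P$-Mori fibre space, and let $B$ be the kernel of the action on $Z$.

{\bf Case $\dim Z=0$.} We have $\chi(\OO_X)=1$. By Lemma \ref{devissage}, $P$ fixes a point or preserves a surface whose resolution has $\chi(\OO)\not\equiv0$. In the latter case the action on the surface is faithful by Lemma \ref{nodivisor}. We conclude by Lemma \ref{points} or Lemma \ref{chi}.

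{\bf Case $\dim Z=2$.} By Lemma \ref{surfaces}(1), $P/B\subset\PGL_3(\CC)$. Suppose that $B\neq1$. Then $B$ is cyclic and has two fixed points on the geometric generic fibre. The tangent characters at these points are mutually inverse, hence different. So both points are defined over $\CC(Z)$. They give two rational surfaces in $X_\CC$, each invariant because $|P|$ is odd. Now apply Lemma \ref{surfaces}(2).

{\bf Case $\dim Z=1$.} The group $P/B$ is cyclic, and we may assume that $B\ne1$. Let $F$ be the generic fibre, a del Pezzo surface of degree $d$ over $K=\RR(Z)$. If $B$ is central of rank at most $2$, then $P$ is abelian of rank at most $3$, and we are done. This is so for $d=5$, where $|B|=3$. By Lemma \ref{semilinear} it is also so in the following cases:
\begin{itemize}
\item $d=2,3,4$, with $U=H^0(F,-K_F)$;
\item $F$ is a form of $\PP^1\times\PP^1$, with $U=H^0(F,T_F)$, since $\dim U^B\geq2$;
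\item $F$ or an equivariant blow-down of $F$ has a $P$-invariant $K$-point, with $U$ the tangent space at this point.
\end{itemize}
The last case covers $d=1$, $d=7$ and the blow-up of $\PP^2$ at a point. If $d=9$, take an element of order $3$ in $B$ that is central in $P$. It has either one isolated fixed point, and the last case applies, or three non-collinear ones.

We are left with $d=6$, and with $d=9$ and an invariant triangle. Removing the hexagon of lines or the triangle, we get a $P$-invariant open set $F^\circ\subset F$ that is geometrically isomorphic to $\mathbb G_m^2$. Choose a coordinate $t$ on $Z_\CC\cong\PP^1$ on which $P$ acts by a character $\lambda$. Choose $m$ so that $F^\circ_L\cong\mathbb G_{m,L}^2$ over $L=\CC((s))$, where $s^m=t$. The finite group
\[
\widetilde P=\{(g,\varepsilon)\in P\times\CC^*:\ \varepsilon^m=\lambda(g)\}
\]
acts faithfully on $F^\circ_L$, with $s\mapsto\varepsilon s$. Hence it acts on
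\[
\Lambda=\OO(F^\circ_L)^*/(1+s\CC[[s]])\cong\CC^*\times\ZZ^3,
\]
and it fixes $\CC^*$ pointwise. An element acting trivially on $\Lambda$ has $\varepsilon=1$ and multiplies the two coordinates by elements of the torsion-free group $1+s\CC[[s]]$. Having finite order, it is trivial. Thus $\widetilde P\subset(\CC^*)^3\rtimes\GL_3(\ZZ)$. A Sylow $3$-subgroup of $\widetilde P$ is toric and maps onto $P$.
\end{proof}

\begin{cor}\label{reduction}
Let $G$ be a group of odd order satisfying condition (2) of Theorem \ref{main}. Let $G$ act faithfully on a complex projective terminal rationally connected threefold $Y$. Then $G$ is toric in each of the following cases:
\begin{enumerate}
\item $Y$ has a $G$-invariant rationally connected subvariety other than $Y$;
\item there is a $G$-equivariant dominant rational map from $Y$ to a curve or a surface with rationally connected general fibres.
\end{enumerate}
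\end{cor}
\begin{proof}
(1) An invariant rational curve contains a fixed point, and fixed points are covered by Lemma \ref{points}. For an invariant rational surface, Lemma \ref{surfaces} shows that $G$ is toric or embeds into $H\times\CC^*$ with $H$ a $3$-group. In the latter case $G$ is the product of its Sylow $3$-subgroup and a cyclic group. It is toric by Proposition \ref{3groups} and Lemma \ref{toric}.

(2) By the relative minimal model program, we may assume that $Y\to Z$ is a $G$-Mori fibre space with $\dim Z>0$. If $Z=\PP^1$, it has a fixed point. The fibre over this point contains an invariant rationally connected subvariety by \cite[Corollary 3.7]{ps16}. If $Z$ is a surface with a faithful action, use Lemma \ref{surfaces}(1) and Proposition \ref{3groups}. If the action on the surface $Z$ has a kernel, we get an invariant rational surface as in the proof of Proposition \ref{3groups}.
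\end{proof}

\section{A minimal counterexample}\label{sec:min}

Until the end of Section \ref{sec:empty} we assume that Theorem \ref{main} is false. Let $G$ be a non-toric group of the smallest odd order satisfying condition (2). This condition passes to subgroups, and it passes to quotients since $G/N$ acts on $X/N$. So all proper subquotients of $G$ are toric.

By Corollary \ref{reduction}, every rationally connected $G$-Mori fibre space of dimension $3$, real or complex, is a $G\QQ$-Fano threefold without fixed points. We let $X$ denote an {\it arbitrary} real $G\QQ$-Fano threefold.

\subsection{The group and the singular points}

\begin{lem}\label{types}
The group $G$ is of one of the following two types.
\begin{description}
\item[I] $G=M\rtimes\mu_q$, where $q\geq5$ is a prime and $M$ is an elementary abelian $p$-group on which $\mu_q$ acts faithfully and irreducibly. The irreducible characters of $G$ have degrees $1$ and $q$.
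\item[II] $G=A\rtimes P$, where $P$ is a $3$-group and $A$ is abelian of rank at most $3$ and of order prime to $3$. The degrees of the irreducible characters of $G$ are powers of $3$.
\end{description}
\end{lem}
\begin{proof}
A minimal non-nilpotent group is the semidirect product of a normal $p$-group and a cyclic $q$-group. It has a quotient $M\rtimes\mu_q$ with $M$ a faithful irreducible module \cite[III.5]{hup}. If $q\geq5$, this quotient is not toric. So if $G$ has such a subgroup with $q\geq5$, then $G$ is of type I.

Suppose that it has none. A minimal group without a normal $3$-complement is minimal non-nilpotent with $p=3$ \cite[IV.5.4]{hup}. Hence $G$ has a normal $3$-complement $A$. It has no minimal non-nilpotent subgroups, so it is nilpotent. Its Sylow subgroups are abelian of rank at most $3$. In both cases, the degree of an irreducible character divides the index of any normal abelian subgroup.
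\end{proof}

The next argument is an equivariant form of the one in \cite{kaw92}.

\begin{lem}\label{bogomolov}
We have $(-K_X)^3\leq3\big(24-\sum(r-1/r)\big)$. In particular, $\sum(r-1/r)<24$, and the basket of $X$ has at most $15$ points.
\end{lem}
\begin{proof}
Suppose that the tangent sheaf of $X_\CC$ is not semistable with respect to $-K_X$. Its maximal destabilizing subsheaf is $G$-invariant, of rank $1$ or $2$, and of positive slope. Such a subsheaf is a foliation whose general leaves are algebraic and rationally connected \cite{kst}. This contradicts Corollary \ref{reduction}(2).

So the tangent sheaf is semistable. Its restriction to a general member of $|-mK_X|$, with $m$ large and divisible, is also semistable, and this surface lies in the smooth locus. Bogomolov's inequality gives $(-K_X)^3\leq-3K_X\cdot c_2(X)$. Now use \eqref{c2}.
\end{proof}

\begin{lem}\label{orbits}
Let $n$ be the length of a $G\times\Gamma$-orbit of non-Gorenstein points of $X$. For type I we have $n\in\{q,2q\}$ or $(q,n)=(5,11)$. For type II we have $n\in\{6,9,10,14,15\}$.
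\end{lem}
\begin{proof}
We have $n\leq15$. Also $n=m$ or $n=2m$, where the odd number $m>1$ is the length of a $G$-orbit.

For type I, the index of a proper subgroup is $q$, or $|M|$, or a multiple of $pq$. We have $pq>15$, since $\mu_5$ does not act faithfully on $\mu_3^k$ for $k\leq3$. As $|M|\equiv1\pmod{2q}$, the inequality $|M|\leq15$ forces $|M|=11$ and $q=5$.

For type II we must exclude the case when $n=m$ is a prime. Then $\sigma$ fixes a point of the orbit, and its stabilizer $H$ is cyclic by Lemma \ref{points}. If $m=3$, a faithful character of $H$ induces a faithful representation of $G$ of degree $3$, so $G$ is toric.

Let $5\leq m\leq13$. We may assume that $P\subset H$. The group $G$ is non-abelian, since otherwise it has rank at most $2$. Hence $A=(A\cap H)\times[A,P]$ with $[A,P]\cong\mu_m$, and $G=\mu_m\rtimes H$. The image of $H$ in $\Aut(\mu_m)$ is a nontrivial $3$-group, so it is $\mu_3$. Thus $G\subset(\mu_m\rtimes\mu_3)\times H\subset\PGL_3(\CC)\times\CC^*$, a contradiction.
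\end{proof}

\subsection{Invariant divisors}

Let $(X,D)$ be a log canonical pair with $K_X+D\sim_\QQ0$. Its {\it dual complex} $\Delta$ is that of the coefficient one part of the crepant pull-back of $D$ to a log resolution. In dimension $3$, a nonempty $\Delta$ is PL-homeomorphic to the quotient of a sphere of dimension at most $2$ by a finite orthogonal group \cite{kx}. So it is a point, two points, a segment, a circle, a disc, $\mathbb S^2$ or $\RR\PP^2$. A group of odd order acts on any of these through a cyclic quotient.

\begin{lem}\label{lc}
Let $D\sim_\QQ-K_X$ be an effective $G$-invariant $\QQ$-divisor. Then $(X,D)$ is log canonical, and $G$ permutes its log canonical centres through a cyclic quotient.
\end{lem}
\begin{proof}
Suppose that the log canonical threshold $c$ of $D$ is less than $1$. Then $-(K_X+cD)$ is ample. By connectedness and subadjunction, the orbit of a minimal log canonical centre of $(X,cD)$ is irreducible and of Fano type \cite[Lemma 2.5]{ps16}. So it is rationally connected, contrary to Corollary \ref{reduction}(1). For the second claim, compute $\Delta$ on an equivariant log resolution and note that the centres are the images of the strata.
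\end{proof}

\begin{lem}\label{noinvariant}
We have $H^0(X,-K_X)^G=0$. In particular, $h^0(-K_X)$ is even.
\end{lem}
\begin{proof}
Otherwise there is a real $G$-invariant $S\in|-K_X|$, and $(X,S)$ is log canonical. Suppose that it is plt. Then $S$ is normal and connected, $K_S\sim0$ and $H^1(\OO_S)=0$. So $S$ is a K3 surface with Du Val singularities. By $(\star)$ the action on $S$ is faithful. Thus $G$ is in the list \eqref{k3} and is toric, a contradiction.

Hence $\Delta$ is not a point. Take an equivariant log resolution. A minimal model program over $X_\CC$ turns it into a dlt modification $(X',S')$ with the same dual complex. Here $S'$ is reduced and $K_{X'}+S'\sim0$. The sequence
\[
0\to\omega_{X'}\to\OO_{X'}\to\OO_{S'}\to0
\]
shows that $S'$ is connected and $H^1(\OO_{S'})=0$. Since $H^1(\Delta,\CC)$ embeds into $H^1(\OO_{S'})$ (see \cite{kx}), the complex $\Delta$ is a segment, a disc, $\mathbb S^2$ or $\RR\PP^2$.

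In the first case $G$ fixes the ends. In the other cases it fixes a point by the Lefschetz theorem. Blowing up the corresponding stratum of the log resolution, we may assume that this point is a vertex. In all cases we get a $G$-invariant divisor on the log resolution whose vertex has a nonempty connected link.

Let $E\subset S'$ be the corresponding component. It has rational singularities, and $K_E+C\sim0$ for a nonzero reduced connected curve $C$. Thus $E$ is ruled. If it is ruled over a curve of positive genus, then $C$ dominates this curve. So in any case $H^1(\OO_E)\to H^1(\OO_C)$ is injective. Since $C$ is connected, $H^1(\OO_E(-C))=0$, and by duality $H^1(\OO_E)=0$. Hence $E$ is rational, contrary to Corollary \ref{reduction}(1).
\end{proof}

\subsection{Invariant linear systems}

A group of odd order acting on $\PP^3_\CC$ has a fixed point, because a representation of degree $4$ has a linear constituent. The same holds for a terminal quadric threefold. Indeed, in the singular case the vertex is fixed. In the smooth case the group lies in $\SO_5(\CC)$ and is diagonalizable, and an eigenvector with a nontrivial character is isotropic. So a Gorenstein $G\QQ$-Fano threefold has Fano index at most $2$.

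\begin{lem}\label{psef}
Let $\MM$ be a $G$-invariant mobile linear system of positive dimension on $X$. Assume that $\MM$ is real or that $\dim\MM\geq8$. Let $Y\to X_\CC$ be a resolution on which the strict transform $\MM_Y$ is free. Then $K_Y+\MM_Y$ is pseudo-effective.
\end{lem}
\begin{proof}
Suppose not. We work over $\kk=\RR$ if $\MM$ is real, and over $\kk=\CC$ otherwise. We may choose $Y$ equivariantly over $\kk$. Run the equivariant $(K_Y+\MM_Y)$-minimal model program as in \cite{ale}. It ends with a terminal pair $(X',\MM')$ on a $G$-Mori fibre space. So $X'$ is a $G\QQ$-Fano threefold over $\kk$, and $-(K_{X'}+\MM')$ is ample.

Since the pair is terminal, the base points of $\MM'$ are isolated smooth points of $X'$, at which $\MM'$ has multiplicity $1$ \cite[Lemma 1.22]{ale}. Thus a general $H\in\MM'$ is a smooth ample Cartier divisor contained in the smooth locus. It is a del Pezzo surface of some degree $d$. Write $H\equiv-t(K_{X'}+H)$ with $t>0$. Then $H|_H\equiv-tK_H$, so $td\in\ZZ$ and
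\[
h^0(X',H)=2+\tfrac12dt(t+1),\qquad H\cdot c_2(X')=c_2(H)-K_H\cdot H|_H=12-d+td.
\]
As $-K_{X'}\equiv(1+1/t)H$, formula \eqref{c2} gives
\[
\delta:=\sum\Big(r-\frac1r\Big)=\frac{(t-1)\big(12-d(t+1)\big)}{t}=12-dt-\frac{12-d}{t}\leq12-2\sqrt{d(12-d)}.
\]
Hence $\delta<6$, and $\delta<4$ if $d\geq2$.

Suppose that $X'$ is not Gorenstein. Its basket has at most three points, and $G$ has no fixed point. So there are exactly three non-Gorenstein points, and $\delta=9/2$. For $\kk=\RR$ this contradicts Lemma \ref{orbits}. For $\kk=\CC$ we get $d=1$ and $t=2$, so $h^0(X',H)=5<9$, again a contradiction.

So $X'$ is Gorenstein. Its index must be $2$, with $t=1$ and $H^3=d$. For $\kk=\RR$, the number $h^0(-K_{X'})=4d+3$ is odd, contrary to Lemma \ref{noinvariant}. For $\kk=\CC$ we have $d+2\geq9$. Then a smoothing of $X'$ is the blow-up of $\PP^3$ at a point, and $\Pic(X')\cong\ZZ^2$. A group of odd order fixing $K_{X'}$ acts trivially on this lattice. This contradicts $\rk\Pic(X')^G=1$.
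\end{proof}

\section{Fano threefolds with $|-K_X|\neq\varnothing$}\label{sec:nonempty}

Put $W=H^0(X_\CC,-K_X)$ and $h=\dim W$. In this section we assume that $h>0$.

\subsection{The representation $W$}

\begin{lem}\label{elephant}
Let $U\subset W$ be a nonzero $\sigma$-invariant subrepresentation, and let $N\subset G$ be its kernel. Then $|U|$ is mobile, the pair $(X,|U|)$ is canonical, and a general member of $|U|$ is a K3 surface with Du Val singularities. The group $N$ is in the list \eqref{k3}, and
\begin{equation}\label{trace}
|N|\cdot\dim U\leq h+3(|N|-1).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{noinvariant}, $\dim U\geq2$. Apply Lemma \ref{psef} to the mobile part $\MM$ of $|U|$. Pushing forward to $X$, we see that there is no fixed part. Then $K_Y+\MM_Y$ is equivalent to an exceptional divisor, which is effective because it is pseudo-effective. So the pair is canonical.

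For a general real $S\in|U|$ the pair $(X,S)$ is therefore plt. As in Lemma \ref{noinvariant}, $S$ is a K3 surface with Du Val singularities, and $N$ acts on it faithfully and symplectically.

Another general member of $|U|$ cuts out an $N$-invariant ample Weil divisor $D$ on $S$. Since $\OO_X(-K_X)$ is Cohen--Macaulay and $H^1(\OO_X)=0$, we have $W\cong\CC\oplus H^0(S,D)$ as representations of $N$. Let $\pi\colon\widetilde S\to S$ be the minimal resolution. The line bundle $\OO(\lceil\pi^*D\rceil)$ has the same sections as $D$, and no higher cohomology by Kawamata--Viehweg vanishing.

Take $1\neq z\in N$. By the holomorphic Lefschetz formula, its trace on $H^0(S,D)$ is $\sum_x\lambda_x|1-\varepsilon_x|^{-2}$. Here $x$ runs over the fixed points on $\widetilde S$, the $\varepsilon_x^{\pm1}$ are the tangent eigenvalues, and $|\lambda_x|=1$. The same formula for $\OO_{\widetilde S}$ gives $\sum_x|1-\varepsilon_x|^{-2}=2$. So the trace of $z$ on $W$, which is real, is at most $3$. Averaging over $N$ gives \eqref{trace}.
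\end{proof}

\begin{lem}\label{nolinear}
The representation $W$ has no linear constituents. Hence $h$ is divisible by $2q$ for type I, and by $6$ for type II.
\end{lem}
\begin{proof}
Otherwise apply Lemma \ref{elephant} to the sum of a linear constituent and its conjugate. We get a normal subgroup $N$ from the list \eqref{k3} with $G/N$ cyclic. So $G$ is a quotient of $N\rtimes\langle g\rangle$ for some $g\in G$.

An automorphism of $N$ of odd order is inner, unless it has order $3$ and $N=\mu_7$ or $\mu_3^2$. Hence $N\rtimes\langle g\rangle$ embeds into $N'\times\langle g\rangle$, where $N'$ is $N$, $\mu_7\rtimes\mu_3$ or $\mu_3^2\rtimes\mu_3$. Each $N'$ embeds into $\PGL_3(\CC)$, so $G$ is toric, a contradiction. The second claim follows from Lemma \ref{types}.
\end{proof}

\begin{lem}\label{small}
Either $G$ is of type I and $h=2q\in\{10,14\}$, or $G$ is of type II and $h\in\{6,12\}$.
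\end{lem}
\begin{proof}
By Lemma \ref{nolinear}, it suffices to exclude the case $h\geq18$.

{\bf The Gorenstein case.} Here $(-K_X)^3=2h-6$ is at least $30$ and is not divisible by $4$. So the Fano index is $1$. A smooth Fano threefold of index $1$ and Picard rank $1$ has degree at most $22$, so $\rk\Pic(X_\CC)>1$.

By \cite[Theorem 1.2]{pro13}, applied to the action of $G\times\Gamma$ on the Picard lattice of a smoothing, the degree is $12$, $20$, $24$, $28$, $30$ or $48$. So it is $30$. By the same theorem, the smoothing is an intersection of divisors of degrees $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ in $(\PP^2)^3$. The nef cones of $X_\CC$ and of its smoothing coincide by \cite[Propositions 6.3 and 6.4]{pro13}. (To pass from $G\times\Gamma$ to the Galois action considered there, twist $X$ by a generic $G$-torsor.)

Let $H_1,H_2,H_3$ be the hyperplane classes, so that $-K_X=H_1+H_2+H_3$. On the smoothing, $H_i+H_j$ defines a birational morphism contracting a divisor of class $E_k=H_i+H_j-H_k$. Thus the $H_i$ span the nef cone, and $G\times\Gamma$ permutes them. By semicontinuity, $E_k$ is effective on $X_\CC$. It does not move, since $H_i+H_j$ is nef and big and $(H_i+H_j)^2\cdot E_k=0$. So $E_1+E_2+E_3$ is an invariant member of $|-K_X|$, contrary to Lemma \ref{nolinear}.

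{\bf The non-Gorenstein case.} Let $\Sigma$ be a $G\times\Gamma$-orbit of non-Gorenstein points, of length $n$. By \eqref{rr} and Lemma \ref{bogomolov},
\[
2h-6+\frac n2\leq(-K_X)^3\leq72-\frac{9n}2.
\]
So $h\leq39-5n/2$, and $n\leq8$.

Near a point $x\in\Sigma$ of index $r$, a section of $-K_X$ is a function on the index one cover, of a fixed nonzero weight. It vanishes at $x^\sharp$, and the vanishing of its linear part imposes at most three conditions. If the linear part vanishes, the section has order at least $2/r$ along a divisor with centre $x$ and discrepancy $1/r$. So a linear system of such sections is not canonical.

By Lemma \ref{elephant}, no nonzero section has vanishing linear part at all points of $\Sigma$. Hence $h\leq3n$, and $n\geq6$. By Lemma \ref{orbits}, $n\ne8$. If $n=7$, then $q=7$, so $14$ divides $h$, whereas $18\leq h\leq21$.

Thus $n=6$, and $\Sigma$ consists of two $G$-orbits of length $3$. The sections whose linear parts vanish on one of them form a $G$-invariant subspace of dimension at least $9$. The corresponding linear system has a fixed part or is not canonical. In both cases its mobile part contradicts Lemma \ref{psef}.
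\end{proof}

\subsection{The anticanonical model}

\begin{lem}\label{model}
Suppose that $h\geq10$. Then $|-K_X|$ maps $X$ birationally onto an anticanonically embedded Fano threefold $\overline X\subset\PP^{h-1}$ with canonical Gorenstein singularities. It is an intersection of quadrics, and the space $I_2$ of quadratic forms vanishing on it has dimension $(h-4)(h-5)/2$.
\end{lem}
\begin{proof}
Let $\overline X$ be the image. We first show that $\overline X$ does not lie in a $G\times\Gamma$-invariant variety $T\subset\PP^{h-1}$ of minimal degree with $2\leq\dim T\leq4$. Such a $T$ has degree at least $6$. So it is a rational normal scroll with a unique ruling, and any two members of the ruling lie in a hyperplane. The ruling induces a real invariant mobile pencil on $X$, whose members $F$ satisfy $|-K_X-2F|\ne\varnothing$. This contradicts Lemma \ref{psef}.

Now we argue as in \cite{ale}. Let $Y\to X$ be a resolution on which the mobile part $|M|$ of $|-K_X|$ is free, and let $M$ be a general member. By Lemma \ref{elephant}, $K_Y+M\sim E\geq0$, and $M$ is a blow-up of a K3 surface with exceptional divisor $E|_M$. The restriction of $|M|$ to $M$ comes from a complete mobile linear system $|L|$ of dimension $g=h-2$ on this K3 surface. By \cite{sd}, $|L|$ is free, and either $L^2>0$ or $L$ is $g$ times an elliptic curve. In the latter case $\overline X$ is a surface of minimal degree, which we have excluded.

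So $M$ is nef and big, and $M^2\cdot E=0$. A multiple of $M$ therefore contracts $E$ and maps $Y$ birationally onto a canonical Gorenstein Fano threefold. Its anticanonical system is free and corresponds to $W$. For such a threefold there are three possibilities (see \cite{pcs}):
\begin{itemize}
\item the anticanonical morphism is a double cover of a threefold of minimal degree;
\item it is an embedding, and the quadrics through the image cut out a fourfold of minimal degree;
\item it is a projectively normal embedding onto an intersection of quadrics.
\end{itemize}
We have excluded the first two. The formula for $\dim I_2$ follows from $h^0(-2K_{\overline X})=5h-10$.
\end{proof}

\begin{prop}\label{empty}
The case $h>0$ is impossible.
\end{prop}
\begin{proof}
We go through the values in Lemma \ref{small}.

{\bf Case $h=6$.} Here $W=V\oplus\overline V$ with $\dim V=3$. By \eqref{trace}, $G$ acts faithfully on $W$, hence on $V$. So $G$ is toric.

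{\bf Case $h=12$.} Here $W=U_1\oplus U_2$, where $U_i=V_i\oplus\overline V_i$ and $\dim V_i=3$. The kernel $N_i$ of $U_i$ is nontrivial because $G$ is not toric. By \eqref{trace}, $|N_i|=3$ and $N_1\neq N_2$. Normal subgroups of order $3$ are central in $G$. So the product $z$ of generators of $N_1$ and $N_2$ acts on each $V_i$ as a primitive cube root of unity.

Thus $z$ has exactly two eigenvalues on $W$, and a general $z$-orbit in $\overline X$ consists of three collinear points. As $\overline X$ is an intersection of quadrics, it is covered by lines. This is impossible, since rational curves covering a variety with canonical singularities have anticanonical degree at least $2$.

\smallskip
In the remaining cases $G=M\rtimes\mu_q$ and $h=2q$. The cyclic group $\mu_q\times\Gamma$ acts freely on the nontrivial characters of $M$. The space $W$ has a basis $x_i$, $i\in\ZZ/2q\ZZ$, of $M$-eigenvectors with distinct characters $\theta_i$. A generator of $\mu_q\times\Gamma$ shifts the lines $\CC x_i$ by one step, and $\theta_{i+q}=\theta_i^{-1}$. Hence $\dim I_2\equiv\dim I_2^M\pmod{2q}$.

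The $M$-invariant quadratic monomials are the $q$ products $x_ix_{i+q}$. Since $\overline X$ is irreducible and lies in no hyperplane, $I_2$ contains no monomial. So $\dim I_2^M<q$.

{\bf Case $q=5$.} Here $\dim I_2=15$, so $\dim I_2^M\equiv5\pmod{10}$, a contradiction.

{\bf Case $q=7$.} Here $\dim I_2=45$, so $\dim I_2^M=3$. Since $M$ has rank at most $3$, we have $p\geq5$, and $M$ fixes a point of $\overline X$. This is a coordinate point. So all coordinate points lie on $\overline X$, and no square $x_i^2$ occurs in a form from $I_2$.

Let $J$ be the set of $j\neq0$ such that $x_0x_j$ occurs in no form from $I_2$. An $M$-eigenvector in $I_2$ has at most one monomial divisible by $x_0$. So the tangent space of $\overline X$ at the corresponding coordinate point has dimension at most $|J|$, and $|J|\geq3$. By shift invariance, $J=-J$, and $7\notin J$ because $I_2^M\neq0$. So $|J|\geq4$. It follows that at most $14\cdot8/2=56$ non-invariant monomials occur in $I_2$.

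The nontrivial eigenspaces of $M$ in $I_2$ have total dimension $42$, and their number is a multiple of $14$. Each involves more monomials than its dimension. So there are $14$ of them, each of dimension $3$ and involving four monomials. We obtain four monomials $x_ax_b$ that are proportional on $\overline X$, each with $b-a\neq7$. They involve eight distinct variables, because the $\theta_i$ are distinct.

Let $R\subset\ZZ^{14}$ be the lattice of exponents of Laurent monomials of degree $0$ that are constant on $\overline X$. It is shift invariant, and $\rk R\leq10$ since $\dim\overline X=3$. Its annihilator in $\CC^{14}$ has dimension at least $4$. So the annihilator contains a vector $(\zeta^i)_i$ with $\zeta^{14}=1$ and $\zeta\neq\pm1$. Thus $\zeta^a+\zeta^b$ has the same value for our four monomials. This value is nonzero because $b-a\ne7$.

A nonzero sum of two complex numbers of modulus $1$ determines them up to order. So $\zeta^a$ takes at most two values on our eight indices. But $\zeta$ has order at least $7$, so it takes each value at most twice. This is a contradiction.
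\end{proof}

\section{Fano threefolds with $|-K_X|=\varnothing$}\label{sec:empty}

We now know that $h^0(-K_X)=0$.

\begin{lem}\label{basket}
The basket of $X$ consists of $12+e$ points of index $2$, where $e\in\{1,2,3\}$. If $e=1$, then $G$ is of type I, and the non-Gorenstein points form one $G$-orbit of length $13$. Moreover,
\[
(-K_X)^3=e/2,\qquad h^0(-2K_X)=e+2,\qquad h^0(-3K_X)=3e+1.
\]
\end{lem}
\begin{proof}
By \eqref{rr} and Lemma \ref{bogomolov},
\[
\sum\frac{b(r-b)}r>6,\qquad\sum\Big(r-\frac1r\Big)<24.
\]
Let the basket have $a$ points of index $2$ and $c$ other points. For $r\geq3$ we have $b(r-b)/r\leq\frac14(r-1/r)$, so $a>0$. Both $a$ and $c$ are sums of lengths of $G\times\Gamma$-orbits.

Suppose that $c>0$. By Lemma \ref{orbits}, $a,c\geq5$. As $3a/2+8c/3<24$, one of them equals $5$. So $G$ is of type I with $q=5$, and the other one is $5$ or at least $10$. The second inequality now forces $a=c=5$, with five points of index $3$. But then the first sum is $5/2+10/3<6$.

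Hence $c=0$ and $13\leq a\leq15$. By Lemma \ref{orbits}, $a=13$ is possible only for $q=13$. The formulas follow from the Riemann--Roch formula of \cite{reid}, which here reads
\[
h^0(-mK_X)=\frac{m(m+1)(2m+1)}{12}(-K_X)^3+2m+1-\frac a4\Big\lceil\frac m2\Big\rceil.\qedhere
\]
\end{proof}

\begin{lem}\label{nilpotent}
The group $G$ is nilpotent.
\end{lem}
\begin{proof}
Suppose not. Then $B=[G,G]$ is not central, so $|B|\geq7$. The divisor $H=-2K_X$ is ample and Cartier, with $H^3=4e$. The real representation $H^0(X,H)$ has degree $e+2\leq5$, so $B$ acts on it trivially.

Let $Z\subset\PP^{e+1}$ be the image of the map given by $|H|$. Let $Y\to X$ be an equivariant real resolution on which the mobile part $|M|$ of $|H|$ is free. We keep the letter $H$ for the pull-back to $Y$. Then
\[
H^3\geq H^2\cdot M\geq H\cdot M^2\geq M^3.
\]

{\bf Case $\dim Z=3$.} The number $|B|\deg Z$ divides $M^3\leq4e\leq12$. So $Z=\PP^3$, $e=2$, $H^3=8$ and $M^3=7$. The Hodge index inequalities
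\[
(H^2\cdot M)^2\geq H^3\,(H\cdot M^2),\qquad(H\cdot M^2)^2\geq(H^2\cdot M)\,M^3
\]
give $H^2\cdot M=H\cdot M^2=8$. So the base locus of $|H|$ is finite. Since $H^3-M^3=1$, it is a single point. This point is fixed by $G$, a contradiction.

{\bf Case $\dim Z=2$.} Let $Y\to Z'\to Z$ be the Stein factorization. Let $\delta$ be the degree of $Z'\to Z$, and let $C$ be a general fibre over $Z'$, of genus $g$. Since $\deg Z\geq e$ and $H\cdot M^2\leq4e$, we have
\[
\delta\,(H\cdot C)\leq4.
\]
The image of $C$ in $X$ is a component of the intersection of two general members $M_1,M_2$ of the mobile part of $|H|$. They meet transversally at its generic point. Each $M_i$ is numerically a multiple of $H$ with coefficient at most $1$. Applying adjunction twice, with effective differents, we get
\[
2g-2\leq(K_X+M_1+M_2)\cdot C\leq\tfrac32H\cdot C.
\]
So $g\leq4$, and $g\neq0$ by Corollary \ref{reduction}(2).

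Let $B_0$ be the kernel of the action of $B$ on $Z'$. Its index in $B$ is at most $\delta$. It acts faithfully on the generic fibre, a curve over $K=\RR(Z')$. Let $U$ be the $K$-space of regular $1$-forms on this curve.

If $g=1$, then $B_0$ acts trivially on $U$, so it acts on $C$ by translations. It preserves the divisor cut out on $C$ by a general member of $|H|$. Hence $|B_0|\leq H\cdot C$ and $|B|\leq4$, a contradiction. If $g\geq2$, then $H\cdot C\geq2$, so $\delta\leq2$ and $B=B_0$. This group acts faithfully on $U$. By Lemma \ref{semilinear} it is central, again a contradiction.

{\bf Case $\dim Z=1$.} The mobile part of $|H|$ is $|(e+1)F|$, where $F$ moves in a real invariant pencil. Thus $F\equiv-\lambda K_X$ with $\lambda\leq2/(e+1)$. By Lemma \ref{psef}, $\lambda\geq1$. So $e=1$ and $F\equiv-K_X$.

The class of $F$ is $G$-invariant, and the non-Gorenstein points form one orbit. So either $F$ or $K_X+F$ is Cartier. The former is impossible as $F^3=1/2$. In the latter case $F\sim-K_X$, because a numerically trivial line bundle on $X_\CC$ is trivial. This contradicts $h^0(-K_X)=0$.
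\end{proof}

So $G=A\times P$ is of type II, and $e\in\{2,3\}$. The group $P$ is toric and $G$ is not. Hence $P$ is non-abelian and $A$ is not cyclic. Fix a subgroup $E\cong\mu_p^2$ of $A$, where $p\geq5$.

\begin{lem}\label{fixed}
For every $1\neq u\in E$, the group $P\times\langle u\rangle$ has a fixed point on $X$.
\end{lem}
\begin{proof}
Let $\pi\colon X_\CC\to Y=X_\CC/\langle u\rangle$ be the quotient map. Let $\FF\subset\pi_*\OO_{X_\CC}$ be the eigensheaf of a nontrivial character of $\langle u\rangle$. It is $P$-equivariant, with $\chi(\FF)=0$, while $\chi(\OO_Y)=1$.

On $Y^\circ=Y\setminus\pi(X^u)$, the sheaf $\FF$ is a line bundle whose $p$-th power is equivariantly trivial. So stabilizers in $P$ act trivially on its fibres, and it descends to a $p$-torsion line bundle $L$ on $Y^\circ/P$. The class $\nu=[L]-1$ is nilpotent in the Grothendieck ring of vector bundles, and $(1+\nu)^p=1$. Hence $p^k\nu=0$ for some $k$.

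By the localization sequence, $p^k([\FF]-[\OO_Y])$ is a combination of classes of $P$-equivariant sheaves supported on $\pi(X^u)$. One of these has Euler characteristic prime to $3$. By Lemma \ref{nodivisor}, $\dim X^u\leq1$. So Lemma \ref{devissage} gives a $P$-fixed point on $\pi(X^u)$, and hence on $X^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=3$ if $e=2$, and $m=2$ if $e=3$. By Lemma \ref{basket}, $h^0(-mK_X)$ is odd. So $-mK_X$ has a nonzero $G$-invariant section $s$. Let $D=\frac1m\operatorname{div}(s)$. By Lemma \ref{lc}, the pair $(X,D)$ is log canonical, and some $1\ne u_0\in E$ preserves all its log canonical centres. Take $u\in E\setminus\langle u_0\rangle$ and a point $x$ fixed by $P\times\langle u\rangle$.

The stabilizer $G_x$ is non-abelian. It lifts isomorphically to the index one cover $X^\sharp$, since the index is at most $2$. By the proof of Lemma \ref{points}, it acts faithfully and irreducibly on the span of three coordinates $x_1,x_2,x_3$. So its centre acts on them by scalars and is cyclic. In particular, $u_0\notin G_x$, and $x$ is not a log canonical centre.

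The centre of $G_x$ contains an element $y$ of order $3p$. We assign weights to the coordinates as follows. If $X^\sharp$ is smooth, take the weights $(1,1,1)$. Otherwise take $(2,2,2,3)$. In the latter case $X^\sharp$ is given by
\[
x_4^2+f_3(x_1,x_2,x_3)+(\text{terms of weight}>6)=0,
\]
where the cubic form $f_3$ is nonzero because the singularity is cDV. In both cases there is a primitive $3p$-th root of unity $\zeta$ such that $y$ multiplies each coordinate of weight $w$ by $\zeta^w$. The weighted blow-up extracts a divisor with log discrepancy $3$, and $y$ multiplies the standard generator $\Omega$ of $\omega_{X^\sharp}$ by $\zeta^3$.

The pull-back of $s$ is $\varphi\,\Omega^{-m}$, where $\varphi$ can be chosen to be a power series that $y$ multiplies by $\zeta^{3m}$. The weights of its monomials are congruent to $3m$ modulo $3p$. Since $m<p$, they are at least $3m$. So our divisor has log discrepancy at most $0$ with respect to the pull-back of $D$. As $X^\sharp\to X$ is \'etale in codimension $1$, the point $x$ is a log canonical centre of $(X,D)$.

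This contradiction shows that there is no minimal counterexample. Together with Lemma \ref{toric}, this proves the theorem.
\end{proof}

\section{Higher dimensions and conjugacy classes}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{dimension}]
For $n=1$ the groups are cyclic. The case $n=2$ follows from \cite{yas16}, or from Lemma \ref{surfaces}(1) and the proof of Lemma \ref{toric}. The case $n=3$ is Theorem \ref{main}.

Let $n\geq4$. Fix a prime $\ell>n+1$ and a primitive cube root of unity $\omega$. View $\SO_2$ as $\mathbb G_m$ with the real structure $z\mapsto1/\overline z$. Consider the fourfold $X$ given in an open subset of $\SO_2^6$ by
\[
w_1w_2w_3=1,\qquad z_1z_2z_3=\frac{w_1^\ell+\omega w_2^\ell+\omega^2w_3^\ell}{w_1^{-\ell}+\omega^{-1}w_2^{-\ell}+\omega^{-2}w_3^{-\ell}}.
\]
The fraction defines a real rational map to $\SO_2$. So $X$ is real and birational over $\RR$ to $\SO_2^4$. The group $A=\mu_\ell^4$ acts on $X$, multiplying each of the triples $z$ and $w$ by $\ell$-th roots of unity with product $1$. The real transformation
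\[
c\colon(z_1,z_2,z_3;w_1,w_2,w_3)\mapsto(z_2,z_3,\omega z_1;w_2,w_3,w_1)
\]
also preserves $X$. It has order $9$ and normalizes $A$. It commutes with no nontrivial element of $A$, while $c^3$ centralizes $A$. The action on $X\times\SO_2^{n-4}$ gives
\[
G=(A\rtimes\langle c\rangle)\times\mu_\ell^{n-4}\times\mu_9^{n-4}\subset\Cr_n(\RR).
\]

Suppose that $G\subset T\rtimes\GL_n(\ZZ)$, where $T=\SO_2(\RR)^n$. There are no elements of order $\ell$ in $\GL_n(\ZZ)$, so the Sylow $\ell$-subgroup of $G$ is the whole $\ell$-torsion $T[\ell]$. By Minkowski's lemma, an element of finite order centralizing $T[\ell]$ lies in $T$. So $c^3$ and $\mu_9^{n-4}$ lie in $T$.

Write $c=(t,\gamma)$, with $\gamma^3=1$. The image of the endomorphism $1+\gamma+\gamma^2$ of $T$ is a subtorus $T_0$ centralized by $c$. Looking at $\ell$-torsion, we get $\dim T_0\leq n-4$. But $T_0$ contains $c^3$, which is the image of $t$. It also contains the cubes of the elements of $\mu_9^{n-4}$, since they are fixed by $\gamma$. These elements generate $\mu_3^{n-3}$, a contradiction.
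\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Let $G=\mu_m$ act faithfully on a smooth projective $\RR$-rational threefold $X$, and let $C$ be a smooth complex projective curve of genus $2$. The intermediate Jacobian of $X_\CC$ is uniquely a product of indecomposable principally polarized abelian subvarieties, and $G\times\Gamma$ permutes them. Let $a_C(X)$ be the number of $G\times\Gamma$-invariant factors that are isomorphic to $J(C)$ and on which $G$ acts trivially. Let $b_C(X)$ be the number of real irreducible components of $X_\CC^G$ that are isomorphic to $C$.

We claim that $a_C+b_C$ is a $G$-birational invariant over $\RR$. By equivariant weak factorization \cite{akmw}, it suffices to consider the blow-up of a smooth centre $Z$ whose components form one $G\times\Gamma$-orbit. It multiplies the intermediate Jacobian by the Jacobians of the curves in $Z$. A curve of genus $2$ is determined by its polarized Jacobian, and its automorphisms act faithfully on it. So $a_C$ increases by $1$ if $Z\cong C$ and $Z$ is fixed pointwise, and it is unchanged otherwise.

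The fixed locus is smooth, so by $(\star)$ every real irreducible curve fixed pointwise is a component of it. The normal characters along such a curve are $\chi$ and $\chi^{-1}\neq\chi$. If this curve is blown up, it is replaced by two fixed curves exchanged by $\sigma$. The other real fixed curves survive as their strict transforms, and new fixed curves lying over points are rational. So $b_C$ decreases by $1$ when $a_C$ increases by $1$, and it is unchanged otherwise. This proves the claim.

Now let $f\in\RR[t]$ be squarefree of degree $6$. The smooth affine threefold
\[
u^2+v^2=w^2-f(t)
\]
is $\RR$-rational, since the equation is linear in $w+u$ when $w-u$, $v$, $t$ are fixed. Let $G$ rotate $(u,v)$, and let $X_f$ be a smooth equivariant projective compactification. The fixed locus has a real component $C_f$ given by $w^2=f(t)$. So $a_C(X_f)+b_C(X_f)>0$ for $C=C_f$.

For a given action, $a_C+b_C$ is nonzero for only finitely many isomorphism classes of $C$. The curves $C_f$ fall into continuum many isomorphism classes. Hence the actions on the threefolds $X_f$ give continuum many conjugacy classes of subgroups. There cannot be more, as $\Cr_3(\RR)$ has the cardinality of the continuum.
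\end{proof}

\end{document}
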